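\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\MC}{\operatorname{MC}}
\newcommand{\Del}{\operatorname{Del}_\infty}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\holim}{\operatorname{holim}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Linf}{\widehat{\mathbf{L}}_\infty}
\newcommand{\SSet}{\mathbf{SSet}}
\newcommand{\Map}{\underline{\mathbf{SSet}}}
\newcommand{\scs}{\underrightarrow{\Delta}}

\begin{document}

\title[Descent via a natural splitting]{Descent of Deligne-Getzler $\infty$-groupoids via a natural splitting}
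\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bandiera's descent theorem for Deligne-Getzler $\infty$-groupoids, by showing that the comparison map is the zero section of a product with a contractible simplicial vector space.
\end{abstract}

\maketitle

\section*{Introduction}

In characteristic zero, a dg Lie algebra governing a global deformation problem is often obtained by totalizing the \v{C}ech diagram of those governing the local problems. For non-negatively graded algebras, this procedure is justified by Hinich's theorem on descent of Deligne groupoids \cite{Hinich}; see also \cite{FMM}. When negative degrees are present, the Deligne groupoid has to be replaced by a simplicial set, such as the one constructed by Getzler \cite{GetzlerLie}. Following Bandiera \cite{Ban}, we write it as $\Del(L)=\MC(C^*(\Delta_\bullet;L))$, where the cochains carry the $L_\infty$ structure transferred from polynomial forms.

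The main theorem of \cite{Ban} (Theorems 3.11 and 3.13 there) provides a natural weak equivalence
\[ \Del(\Tot(L_\bullet))\longrightarrow\Tot(\Del(L_\bullet)) \]
for every cosimplicial or semicosimplicial complete $L_\infty$ algebra $L_\bullet$, and likewise for homotopy limits. The proof uses obstruction theory and principal fibrations to climb the tower $L/\sF^pL$, then Reedy model structures to obtain a model for mapping spaces, and finally an induction on the tower of partial totalizations. It rests on a formal Kuranishi theorem and on a criterion for $\Del(-)$ to produce Kan fibrations. Related later results are the exactness of the simplicial Maurer-Cartan functor \cite{Rogers}, which builds on the Goldman-Millson theorem of \cite{DR}, and the model structure of \cite{RNV}, for which $\Del(-)$ is right Quillen.

The purpose of this paper is to prove the same theorem, for the same map, without fibrations, towers or model categories. These are needed because weak equivalences do not pass to limits. Natural isomorphisms and natural homotopies do, so we prove a stronger statement for a single simplex (Theorem \ref{th:simplex}): there is an isomorphism
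\[ \Map(\Delta_n,\Del(L))\;\cong\;\Del(C^*(\Delta_n;L))\times E(n,L), \]
where $E(n,L)$ is a simplicial vector space with an explicit null-homotopy, and everything is natural in $n$ and $L$. It comes from applying the Kuranishi theorem to the Eilenberg-Zilber contraction of $C^*(\Delta_m\times\Delta_n)$ onto $C^*(\Delta_m)\otimes C^*(\Delta_n)$. Passing to the limit gives $\Tot(\Del(L_\bullet))\cong\Del(\Tot(L_\bullet))\times E$ with $E$ contractible. In particular, the comparison map is the inclusion of a natural strong deformation retract.

The results we quote are Dupont's contraction and homotopy transfer, both needed to define $\Del(L)$, and the classical Eilenberg-Zilber theorem. Several ideas are borrowed. The comparison map and the formal facts in Subsection \ref{subs:cochains} are from \cite{Ban}. Theorem \ref{th:kuranishi} is a form of \cite[Theorem 1.13]{Ban}, which goes back to Getzler \cite{GetzlerLie,GetzlerPert}; we give a shorter arrangement of their fixed point argument. A splitting of Maurer-Cartan sets of dg Lie algebras, obtained from the gauge action, appears in \cite[Appendix A]{FM}. Homotopy transfer is used in \cite{RN,GetzlerHol} to retract Hinich's simplicial set onto Getzler's. Our null-homotopy adapts the familiar way of contracting a module over a contractible simplicial ring. What we believe to be new is the splitting in Theorem \ref{th:simplex} and its use for descent.

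\section{Maurer-Cartan sets and contractions}

\subsection{Algebraic conventions}
We fix a field $\K$ of characteristic zero. Graded spaces are $\mathbb{Z}$-graded, with no boundedness or finiteness assumption, and differentials have degree one.

An $L_\infty$ algebra is a graded space $V$ with a square zero coderivation $Q$ of degree one on the reduced symmetric coalgebra $\overline{S}(V[1])$. We write $q_i:V[1]^{\odot i}\to V[1]$ for its Taylor coefficients, and $d=q_1$. An $L_\infty$ morphism $G$ is a morphism of the corresponding dg coalgebras. It has Taylor coefficients $g_i$ and linear part $g_1$, and it is \emph{strict} if $g_i=0$ for $i\geq2$. We omit the shift from the notation, with the understanding that degrees are those of $V$ and Koszul signs those of $V[1]$.

All our algebras carry a filtration $V=\sF^1V\supset\sF^2V\supset\cdots$. All Taylor coefficients, of structures and of morphisms, are required to send $\sF^{p_1}\odot\cdots\odot\sF^{p_i}$ to $\sF^{p_1+\cdots+p_i}$. We call $V$ \emph{complete} if $V=\varprojlim V/\sF^pV$, and denote by $\Linf$ the category of complete $L_\infty$ algebras and strict morphisms. A limit in $\Linf$ is the space of compatible families, with componentwise operations and filtration.

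For $G:V\to W$ an $L_\infty$ morphism of complete algebras and $x\in V^1$, put
\[ \sR_V(x)=\sum_{i\geq1}\frac{1}{i!}q_i(x^{\odot i}),\qquad G_*(x)=\sum_{i\geq1}\frac{1}{i!}g_i(x^{\odot i}). \]
The assignment $G\mapsto G_*$ respects composition. Evaluating the equation $Q^2=0$, and the compatibility of $G$ with the differentials, on the elements $x^{\odot n}/n!$ and summing over $n$ gives the usual identities
\begin{align}
0&=\sum_{i\geq0}\frac{1}{i!}q_{i+1}(\sR_V(x)\odot x^{\odot i}),\label{eq:bianchi}\\
\sR_W(G_*(x))&=\sum_{i\geq0}\frac{1}{i!}g_{i+1}(\sR_V(x)\odot x^{\odot i}).\label{eq:push}
\end{align}
The \emph{Maurer-Cartan set} is $\MC(V)=\{x\in V^1:\sR_V(x)=0\}$. By \eqref{eq:push}, $G_*$ sends $\MC(V)$ to $\MC(W)$. The functor $\MC:\Linf\to\mathbf{Set}$ preserves limits, as the equation $\sR_V(x)=0$ can be checked componentwise.

\subsection{Homotopy transfer and the Kuranishi theorem}

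\begin{definition}
A \emph{contraction} $(f,g,K)$ of a complex $V$ onto a complex $W$ consists of chain maps $f:W\to V$, $g:V\to W$ and a map $K:V\to V$ of degree $-1$ such that
\[ gf=\id,\qquad dK+Kd=fg-\id,\qquad Kf=0,\quad gK=0,\quad K^2=0. \]
If the complexes are filtered, $f$, $g$ and $K$ are required to preserve the filtrations.
\end{definition}

These relations imply
\begin{equation}\label{eq:KdK} KdK=(fg-\id-dK)K=-K. \end{equation}

We use homotopy transfer in the following form. It is the Transfer Theorem of \cite[\S 1]{BerglundHPT}, with the symmetrized homotopy given there.

\begin{theorem}\label{th:transfer}
Let $V$ be an $L_\infty$ algebra and $(f,g,K)$ a contraction of $(V,d)$ onto a complex $W$. Then the differential of $W$ extends to an $L_\infty$ structure, and $f,g$ extend to $L_\infty$ morphisms $F:W\to V$, $G:V\to W$. Each of the resulting Taylor coefficients is a universal finite linear combination of composites of $f$, $g$, $K$, the $q_i$ and permutations of the arguments.
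\end{theorem}

By the last sentence, the construction respects filtrations. For the same reason it is \emph{natural}: given two such sets of data, a strict morphism $V_1\to V_2$ and a chain map $W_1\to W_2$ which together commute with $f,g,K$, the map $W_1\to W_2$ is strict and the two maps commute with $F$ and $G$.

\begin{theorem}\label{th:kuranishi}
Let $G:V\to W$ be an $L_\infty$ morphism of complete algebras whose linear part $g=g_1$ belongs to a contraction $(f,g,K)$. Then
\[ \MC(V)\to\MC(W)\times K(V^1):x\mapsto(G_*(x),Kx) \]
is bijective. In particular, if $V=W$ as filtered complexes and $g_1=\id$, then $G_*:\MC(V)\to\MC(W)$ is bijective.
\end{theorem}

\begin{proof}
Consider the map, defined on all elements of degree one,
\[ \Psi:V^1\to W^1\times K(V^1)\times K(V^2):x\mapsto(G_*(x),Kx,K\sR_V(x)). \]
Its linear part $\psi(x)=(gx,Kx,Kdx)$ is bijective: the contraction identities and \eqref{eq:KdK} show that $(y,a,b)\mapsto fy-da-b$ is a two-sided inverse. We have
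\[ \psi^{-1}\Psi(x)=x+N(x),\qquad N(x)=\sum_{i\geq2}\frac{1}{i!}(fg_i-Kq_i)(x^{\odot i}). \]
Since $V=\sF^1V$, the relation $x-x'\in\sF^pV$ implies $N(x)-N(x')\in\sF^{p+1}V$. By completeness, $x\mapsto z-N(x)$ has a unique fixed point for every $z\in V^1$. Hence $\Psi$ is bijective.

It remains to see that $\MC(V)=\Psi^{-1}(\MC(W)\times K(V^1)\times\{0\})$. The inclusion $\subset$ is clear. Conversely, let $r=\sR_V(x)$, and assume $G_*(x)\in\MC(W)$ and $Kr=0$. If $r\in\sF^pV$, then $dr\in\sF^{p+1}V$ by \eqref{eq:bianchi} and $gr\in\sF^{p+1}W$ by \eqref{eq:push}, so that
\[ r=fgr-dKr-Kdr\in\sF^{p+1}V. \]
Thus $r\in\bigcap_p\sF^pV=0$.

The last assertion is the case of the contraction $(\id,\id,0)$.
\end{proof}

\section{Deligne-Getzler $\infty$-groupoids and prisms}

\subsection{Maurer-Cartan cochains}\label{subs:cochains}
We denote by $\Delta$ the category of ordinals $\underline{n}=\{0<\cdots<n\}$, by $\Delta_n$ the standard simplex, and by $\Map(X,Y)_m=\SSet(\Delta_m\times X,Y)$ the simplicial mapping space.

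Let $Y$ be a finite simplicial set. Dupont's contraction \cite{Dupont}, \cite[\S 3]{GetzlerLie} is a contraction, natural in $Y$, of the algebra $\Omega^*(Y)$ of polynomial forms onto the complex $C^*(Y)$ of normalized cochains. Its two chain maps are the inclusion of Whitney forms and integration. For $L\in\Linf$, extension of scalars makes $\Omega^*(Y)\otimes L$ an $L_\infty$ algebra, filtered by $\Omega^*(Y)\otimes\sF^pL$. Theorem \ref{th:transfer} then gives an $L_\infty$ structure on $C^*(Y;L)=C^*(Y)\otimes L$, which is complete because $C^*(Y)$ is finite dimensional. By naturality, pull-backs in $Y$ and push-forwards in $L$ are strict morphisms.

A cochain is a compatible family of cochains on simplices, so in $\Linf$ we have
\begin{equation}\label{eq:cochains} C^*(Y;L)=\varprojlim_{\Delta_n\to Y}C^*(\Delta_n;L). \end{equation}
For an arbitrary simplicial set $Y$, the same formula defines $C^*(Y;L)$.

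\begin{definition}
The \emph{Deligne-Getzler $\infty$-groupoid} of $L\in\Linf$ is the simplicial set with $m$-simplices $\Del(L)_m=\MC(C^*(\Delta_m;L))$.
\end{definition}

Applying $\MC$ to \eqref{eq:cochains} gives $\MC(C^*(Y;L))=\SSet(Y,\Del(L))$. Moreover, the functor $\Del:\Linf\to\SSet$ preserves limits. Indeed, the canonical strict morphism $C^*(\Delta_m;\varprojlim L_j)\to\varprojlim C^*(\Delta_m;L_j)$ is an isomorphism, since $C^*(\Delta_m)$ is finite dimensional, and $\MC$ preserves limits.

\begin{remark}\label{rem:completion}
In \cite{Ban} the forms are completed before transferring. The map to the completion is strict and commutes with Dupont's contraction. By naturality of transfer, this changes neither the structure on cochains nor the morphism $\Phi$ below.
\end{remark}

\subsection{Splitting the mapping space of a simplex}
In this subsection we compare the complete $L_\infty$ algebras
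\[ W=C^*(\Delta_m;C^*(\Delta_n;L)),\qquad V=C^*(\Delta_m\times\Delta_n;L), \]
whose Maurer-Cartan sets are
\[ \MC(W)=\Del(C^*(\Delta_n;L))_m,\qquad\MC(V)=\Map(\Delta_n,\Del(L))_m. \]
The word \emph{natural} refers to all three variables $\underline{m},\underline{n}\in\Delta^{op}$ and $L\in\Linf$. Thus a natural map is simplicial as $m$ varies.

As in \cite{Ban}, let $\Phi:W\to V$ be the composite $L_\infty$ morphism
\begin{multline*}
W\xrightarrow{\;F\;}\Omega^*(\Delta_m)\otimes C^*(\Delta_n;L)\xrightarrow{\;\id\otimes F\;}\Omega^*(\Delta_m)\otimes\Omega^*(\Delta_n)\otimes L\\
\xrightarrow{\;p_1^*\wedge p_2^*\;}\Omega^*(\Delta_m\times\Delta_n)\otimes L\xrightarrow{\;G\;}V.
\end{multline*}
Here $F$ and $G$ come from Theorem \ref{th:transfer} applied to Dupont's contractions, $\id\otimes F$ is the extension of scalars of $F$, and $p_1,p_2$ are the projections. Each arrow is natural, so we obtain the \emph{comparison map}
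\begin{equation}\label{eq:comparison} \Phi_*:\Del(C^*(\Delta_n;L))\to\Map(\Delta_n,\Del(L)). \end{equation}
The linear part of $\Phi$ has the form $\varphi\otimes\id_L$, for a natural chain map
\[ \varphi:C^*(\Delta_m)\otimes C^*(\Delta_n)\to C^*(\Delta_m\times\Delta_n) \]
which is the identity of $\K$ when $m=n=0$.

Next we recall the Eilenberg-Zilber theorem \cite[Theorem 2.1a]{EM}. On normalized chains, the shuffle map $\nabla$ and the Alexander-Whitney map $AW$ are natural chain maps, $AW\circ\nabla=\id$, and $\nabla\circ AW$ is naturally homotopic to the identity. Dualizing, we obtain a natural contraction
\begin{equation}\label{eq:EZ} (f,g,K)\quad\text{of}\quad C^*(\Delta_m\times\Delta_n)\quad\text{onto}\quad C^*(\Delta_m)\otimes C^*(\Delta_n), \end{equation}
with $f=AW^*$ and $g=\nabla^*$. The side conditions are ensured, as usual \cite{LS}, by replacing $K$ with $-K'dK'$, where $K'=(fg-\id)K(fg-\id)$; this preserves naturality.

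\begin{lemma}\label{lem:rigid}
We have $g\varphi=\id$.
\end{lemma}

\begin{proof}
The map $u=g\varphi$ is a natural chain endomorphism of $C^*(\Delta_m)\otimes C^*(\Delta_n)$, and is the identity for $m=n=0$. Let $m+n>0$ and argue by induction on $m+n$. For every $c$, the element $u(c)-c$ is killed by restriction to any proper face in either variable, so it lies in the top degree $m+n$. Hence $u=\id$ in degrees below $m+n$. Every element of the top degree is a coboundary, because the cohomology is concentrated in degree zero. Hence $u=\id$ in that degree as well.
\end{proof}

\begin{definition}
A \emph{splitting} of a map of simplicial sets $\iota:A\to B$ consists of
\begin{itemize}
\item a simplicial vector space $E$;
\item an isomorphism of simplicial sets $\rho:B\to A\times E$ with $\rho\iota(y)=(y,0)$;
\item a simplicial map $h:\Delta_1\times E\to E$ with $h(0,e)=0$, $h(1,e)=e$ and $h(\tau,0)=0$.
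\end{itemize}
\end{definition}

Given a splitting, the homotopy $(\tau,y,e)\mapsto(y,h(\tau,e))$ exhibits $\iota$ as the inclusion of a strong deformation retract. In particular, $\iota$ is a weak equivalence.

\begin{theorem}\label{th:simplex}
The comparison map \eqref{eq:comparison} has a splitting $(E(n,L),\rho,h)$ which is natural in $\underline{n}\in\Delta^{op}$ and $L\in\Linf$. Moreover, $E(n,L)_0=0$.
\end{theorem}

\begin{proof}
Tensoring \eqref{eq:EZ} with $L$ gives a natural contraction of $V$ onto the filtered complex underlying $W$, which we still denote by $(f,g,K)$. Put $E(n,L)_m=K(V^1)$. For $m=0$ the two complexes in \eqref{eq:EZ} have the same dimension, so $f$ is bijective and $Kf=0$ forces $K=0$. Thus $E(n,L)_0=0$.

We first construct $\rho$. Transferring the structure of $V$ along $(f,g,K)$ gives a complete $L_\infty$ algebra $W'$, with the same underlying filtered complex as $W$, and an $L_\infty$ morphism $G':V\to W'$ with linear part $g$. Both are natural. By Lemma \ref{lem:rigid}, the linear part of $G'\Phi:W\to W'$ is the identity. Applying Theorem \ref{th:kuranishi} to $G'$ and to $G'\Phi$, we get natural bijections
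\[ (G'_*,K):\MC(V)\to\MC(W')\times E(n,L)_m,\qquad G'_*\Phi_*:\MC(W)\to\MC(W'). \]
Set $\pi=(G'_*\Phi_*)^{-1}G'_*:\MC(V)\to\MC(W)$. Then $(\pi,K)$ is bijective and $\pi\Phi_*=\id$. Composing $(\pi,K)$ with the bijection $(y,e)\mapsto(y,e-K\Phi_*(y))$, we obtain a natural bijection
\[ \rho:\MC(V)\to\MC(W)\times E(n,L)_m,\qquad\rho\Phi_*(y)=(y,0). \]

We now construct $h$. An $m$-simplex of $\Delta_1$ is a monotone map $\tau:\underline{m}\to\{0,1\}$, whose values we regard as scalars. For $v\in V$, define a cochain $\tau\cdot v\in V$ of the same degree by
\[ (\tau\cdot v)(\sigma)=\tau(i)\,v(\sigma), \]
where $(i,j)$ is the first vertex of the simplex $\sigma$ of $\Delta_m\times\Delta_n$. This operation commutes with push-forward in $L$. For $\alpha:\underline{m'}\to\underline{m}$ and $\beta:\underline{n'}\to\underline{n}$, it satisfies
\[ (\alpha\times\beta)^*(\tau\cdot v)=(\tau\alpha)\cdot(\alpha\times\beta)^*v. \]
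If $e\in K(V^1)$, then $\tau\cdot e\in V^0$, so the formula
\[ h(\tau,e)=-Kd(\tau\cdot e)\in K(V^1) \]
defines a simplicial map $\Delta_1\times E(n,L)\to E(n,L)$, natural in $\underline{n}$ and $L$. Clearly $h(0,e)=h(\tau,0)=0$, while $h(1,e)=-Kde=e$ by \eqref{eq:KdK}.
\end{proof}

\section{Descent}

\subsection{Totalization and homotopy limits}
We recall the constructions that appear in the descent theorem; cf.\ \cite[\S 3.1]{Ban} and \cite[Chapters X, XI]{BK}.

Let $\mathbf{I}$ be either $\Delta$ or its subcategory $\scs$ of injective maps, so that diagrams over $\mathbf{I}$ are cosimplicial or semicosimplicial objects. Let $\sM$ be the category whose objects are the arrows $\underline{i}\to\underline{j}$ of $\mathbf{I}$. A morphism from $\underline{i}\to\underline{j}$ to $\underline{i'}\to\underline{j'}$ is a factorization of the latter as $\underline{i'}\to\underline{i}\to\underline{j}\to\underline{j'}$ in $\mathbf{I}$. The \emph{totalizations} of $L_\bullet:\mathbf{I}\to\Linf$ and $X_\bullet:\mathbf{I}\to\SSet$ are
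\[ \Tot(L_\bullet)=\varprojlim_{\sM}C^*(\Delta_i;L_j),\qquad\Tot(X_\bullet)=\varprojlim_{\sM}\Map(\Delta_i,X_j). \]

Let $D$ be a diagram in $\Linf$ or in $\SSet$, indexed by a small category $\mathbf{S}$. Its \emph{cosimplicial replacement} has terms $\Pi(D)_n=\prod_{s_0\to\cdots\to s_n}D(s_n)$, with the usual cofaces and codegeneracies, whose components are projections followed by arrows of the diagram. The \emph{homotopy limit} of $D$ is $\holim D=\Tot(\Pi(D))$.

\subsection{The descent theorem}
All the results of this subsection are instances of the following one.

\begin{theorem}\label{th:limit}
Let $\mathbf{J}$ be a small category and $a\mapsto(\underline{n_a},L_a)$ a functor $\mathbf{J}\to\Delta^{op}\times\Linf$. The limit of the maps \eqref{eq:comparison} is a map
\[ \Del\Big(\varprojlim_{a}C^*(\Delta_{n_a};L_a)\Big)\longrightarrow\varprojlim_{a}\Map(\Delta_{n_a},\Del(L_a)) \]
which is bijective on vertices and has a splitting, natural in the diagram.
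\end{theorem}

\begin{proof}
Put $E=\varprojlim_aE(n_a,L_a)$, so that $E_0=0$. Limits commute with products and with $\Del$. Hence the natural isomorphisms $\rho$ of Theorem \ref{th:simplex} give an isomorphism
\[ \varprojlim_{a}\Map(\Delta_{n_a},\Del(L_a))\;\cong\;\Del\Big(\varprojlim_{a}C^*(\Delta_{n_a};L_a)\Big)\times E, \]
under which our map is $y\mapsto(y,0)$. Since $h$ is natural, $(\tau,(e_a)_a)\mapsto(h(\tau,e_a))_a$ takes compatible families to compatible families. This is the required map $\Delta_1\times E\to E$.
\end{proof}

\begin{theorem}\label{th:descent}
Let $L_\bullet$ be a cosimplicial or semicosimplicial complete $L_\infty$ algebra, and let $D:\mathbf{S}\to\Linf$ be a small diagram. There are natural weak equivalences
\[ \Del(\Tot(L_\bullet))\xrightarrow{\;\sim\;}\Tot(\Del(L_\bullet)),\qquad\Del(\holim D)\xrightarrow{\;\sim\;}\holim(\Del\circ D). \]
Both are bijective on vertices and have natural splittings. In particular, they are inclusions of natural strong deformation retracts.
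\end{theorem}

\begin{proof}
For the first map, apply Theorem \ref{th:limit} to the functor on $\sM$ sending $\underline{i}\to\underline{j}$ to $(\underline{i},L_j)$. For the second, take $L_\bullet=\Pi(D)$, and note that $\Del(\Pi(D))=\Pi(\Del\circ D)$ because $\Del$ preserves products.
\end{proof}

These are the maps of \cite[Theorems 3.11 and 3.13]{Ban}: by Remark \ref{rem:completion}, they have the same components in $\Map(\Delta_i,\Del(L_i))$. Being weak equivalences that are bijective on vertices, they induce isomorphisms of fundamental groupoids, which recovers \cite[Corollary 3.12]{Ban}.

Finally, the model for mapping spaces of \cite[Theorem 2.18]{Ban}, which extends results of \cite{BrSz,BerglundLie} and was an input to the original proof, is another special case.

\begin{corollary}
For every simplicial set $X$ and every $L\in\Linf$, there is a natural map $\Del(C^*(X;L))\to\Map(X,\Del(L))$ with a natural splitting. In particular, it is a weak equivalence.
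\end{corollary}

\begin{proof}
Apply Theorem \ref{th:limit} to the opposite of the category of simplices of $X$ and the functor $(\Delta_n\to X)\mapsto(\underline{n},L)$, and use \eqref{eq:cochains}.
\end{proof}

\end{document}
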